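\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\langle d\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Total variation distance between a random 3-dimensional
Young diagram and its local limit at all mesoscopic scales}
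\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov and Reshetikhin proved that a fixed finite piece of a
3-dimensional Young diagram with weight $e^{-r\,\mathrm{volume}}$
converges, as $r\to0$, to the incomplete beta process. We compute the
total variation distance between the two on a bulk window of any size
$1\ll L\ll 1/r$. It equals $\erf\big((1+o(1))\,rL^2\sa/8\pi\big)$, where
$\sa$ is an explicit functional of the shape of the window. This gives
the exact rate of convergence for $L\ll r^{-1/2}$, the limiting distance
for $L\asymp r^{-1/2}$, and the exact exponential rate at which the two
laws separate at all larger scales below the size of the diagram.
\end{abstract}

\section{Introduction}

\subsection{Growing windows}

\subsubsection{}

Let $\fM_q$ be the probability measure that gives a 3-dimensional Young
diagram, or plane partition, a weight proportional to
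$q^{\mathrm{volume}}$, where $q=e^{-r}$. A typical diagram has linear
size $1/r$, and its surface projects to a tiling of the plane by rhombi.
By Theorem 2 of Okounkov and Reshetikhin \cite{OR}, the correlations of
a fixed finite set of tiles converge as $r\to0$ to determinants of the
incomplete beta kernel. The parameter of this kernel is the local slope
of the limit shape.

We determine how far the tiling is from this limit when one observes
all the tiles in a growing window.

\subsubsection{}

Choose a lattice point $v_0$ such that $rv_0$ converges to a point in
the bulk of the limit shape. Let $P_1$ be the measure $\fM_q$ seen from
$v_0$, and let $P_0$ be the incomplete beta process with the slope of
the limit shape at $v_0$. This slope determines an identification
\eqref{embed} of the plane with $\C$, in which $v_0$ is the origin and
there is one lattice site per unit area.

For a bounded connected open set $\cW\subset\C$ with Lipschitz boundary,
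define $\sa(\cW)>0$ by
\begin{equation}\label{defa}
\sa(\cW)^2=\frac\pi2\,\inf_f\int_\C|\nabla f|^2 ,
\end{equation}
where $f\in C_c^\infty(\C)$ and $f(u)-|u|^2$ is constant near
$\overline\cW$. For a disc centered at $0$, the number $\sa$ is the
area. Write $\|P-P'\|_W$ for the maximum of $|P(\cE)-P'(\cE)|$ over
events $\cE$ determined by the tiles in $W$. Our main result, Theorem
\ref{main}, is that
\begin{equation}\label{result}
\|P_1-P_0\|_{L\cW}=
\erf\left((1+o(1))\,\frac{rL^2\,\sa(\cW)}{8\pi}\right)
\end{equation}
whenever $L\to\infty$ and $rL\to0$. Here
$\erf y=\frac2{\sqrt\pi}\int_0^ye^{-s^2}ds$.

\subsubsection{}

The error term stands inside the error function, so \eqref{result}
describes three regimes. If $rL^2\to0$, the local limit theorem holds in
total variation, and the distance is asymptotic to
$rL^2\sa/4\pi^{3/2}$. If $rL^2$ has a finite positive limit, the
distance has a limit strictly between $0$ and $1$. If $rL^2\to\infty$,
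the best coupling of the two tilings makes them agree in the window with
probability
$$
\exp\left(-(1+o(1))\,(rL^2\sa/8\pi)^2\right).
$$
We do not treat windows of macroscopic size, or base points that
approach the frozen boundary.

\subsection{Earlier work}

The local limit theorem of \cite{OR} has been extended to skew plane
partitions \cite{OR2} and to a class of polygons \cite{Pe}. Laslier
\cite{Las} showed that local limits are stable under bounded changes of
the boundary. Aggarwal \cite{Ag} proved the local limit theorem for
uniform rhombus tilings of general domains, as predicted in \cite{CKP}.
These theorems are stated for fixed windows. For $\fM_q$, Lazag
\cite{Laz} proved a law of large numbers for local patterns, and Ahn
\cite{Ahn} proved that the macroscopic height fluctuations form a
Gaussian free field. We know of no published computation of the distance
in \eqref{result}. The question is analogous to those of Diaconis and
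Freedman \cite{DF} on finite de Finetti theorems.

\subsection{The method}

\subsubsection{}

The right side of \eqref{result} is the distance between a Gaussian free
field and its shift by the quadratic part of the limit shape. The
difficulty is to show that the microscopic configuration carries no
further information.

We perturb the weights of $\fM_q$ so that the mean surface takes a
prescribed shape, and we find the kernel of the perturbed measure
(Section \ref{secK}). This gives the Laplace transforms of linear
statistics (Section \ref{secL}). We then bound the total variation
distance in terms of the difference of two kernels (Section \ref{secT}).
These tools suffice until $rL^2$ is a small power of $L$. For larger
windows we exchange pieces of two independent surfaces (Section
\ref{secD}).

\subsubsection{}

Several ideas come from elsewhere. Approximate inverses of slowly
varying Kasteleyn operators were used by Kenyon \cite{Ke2} and Dub\'edat
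\cite{Du}. Variance bounds through resolvents appear in the work of
Breuer and Duits \cite{BD}. Our estimate for monomers rests on the
determinant formula of Lieb, Schultz and Mattis and on their use of
Hadamard's inequality \cite{LSM,Sc}. Moments of heights are computed
along separated paths as in \cite{Ke1}, and the exchange of surfaces is
Sheffield's cluster swapping \cite{Sh}.

\section{Tilings and their kernels}

\subsection{Configurations}

\subsubsection{}

Encode a plane partition $(\pi_{ij})$ by the particles
$(t,x)=(j-i,\pi_{ij}-i)\in\Z^2$. These are the horizontal tiles of
\cite{OR} after a shear. The other sites are holes. Between times $t-1$
and $t$, the $k$th lowest hole either stays or moves up by one.

Set $e_0=0$, $e_1=(1,0)$, $e_2=(1,1)$. Let $\eta_0(v)$ be the indicator
of a particle at $v$, and for $j=1,2$ let $\eta_j(v)$ indicate that a
hole arrives at $v$ from $v-e_j$. The pair $(v,v-e_j)$ is a \emph{dimer}
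with white end $v$ and black end $v-e_j$. The dimers with $\eta_j(v)=1$
match a white and a black copy of $\Z^2$, and they are the rhombi of the
tiling. By the tiles in $W$ we mean the variables $\eta_j(v)$, $v\in W$.

\subsubsection{}

The height $h(t,x)$ counts the holes at time $t$ at or below $x$. With
$v^-=v-(0,1)$, its increments are
\begin{equation}\label{incr}
\begin{gathered}
h(v)-h(v^-)=1-\eta_0(v),\qquad h(v)-h(v-e_2)=\eta_1(v),\\
h(v-e_2)-h(v^-)=\eta_2(v).
\end{gathered}
\end{equation}
Tilings correspond to integer functions, modulo constants, for which
these increments are $0$ or $1$. The pairs of sites in \eqref{incr} are
called adjacent. We define the discrete gradient by
$\nabla h(v)\cdot e_1=-\eta_2(v)$ and $\nabla h(v)\cdot e_2=\eta_1(v)$.
Adding a cube to the diagram raises $h$ by one at one site.

\subsection{Kernels}

\subsubsection{}

\begin{definition}
The Kasteleyn operator with weights $\alpha,\beta>0$ is the matrix $A$
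whose nonzero entries are
$$
A(v,v)=1,\qquad A(v,v-e_1)=-\alpha(v),\qquad A(v,v-e_2)=\beta(v).
$$
A random tiling is \emph{governed by} $(A,K)$ if $AK=KA=1$ and any
distinct dimers $(w_i,b_i)$ are all present with probability
$\det[A(w_i,b_i)K(b_i,w_j)]$. It is governed by $(A,K)$ in a region if
these identities hold for the sites of that region.
\end{definition}

Write $(z;q)_\infty=\prod_{n\ge0}(1-q^nz)$, and for $v=(t,x)$ put
$$
F_v(z)=q^{-tx/2}z^{-x}\,
\frac{(q^{1/2}/z;q)_\infty}{(q^{t+1/2}z;q)_\infty}.
$$
The measure $\fM_q$ is governed by the weights $\alpha=q^{-x/2}$,
$\beta=q^{(t-x)/2}$ and the kernel
\begin{equation}\label{K}
K(v,v')=\frac1{(2\pi i)^2}\oint\!\!\oint
\frac{F_v(z)}{F_{v'}(w)}\,\frac{dz\,dw}{z(z-w)} .
\end{equation}
The contours are close to the unit circle, and $|z|>|w|$ exactly when
$t\ge t'$. For horizontal tiles this is \cite[Corollary 1]{OR} up to
conjugation, since in the notation used there
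\begin{equation}\label{gauge}
F_v(z)=\pm q^{-t\tilde x/2}z^{-\tilde x}\Phi_{3D}(t,z),
\qquad \tilde x=x-\min(t,0).
\end{equation}
For all three kinds of tiles it is a case of \cite[Theorem 5]{BBCCR}.
The identities $AK=KA=1$ follow from the residue at $z=w$.

\subsubsection{}

For $\Im\zeta>0$, let $\theta_0,\theta_1,\theta_2$ be the angles of the
triangle $0,\zeta,1$ at these three vertices. The corresponding
\emph{slope} $p$ is given by $p\cdot e_1=-\theta_2/\pi$ and
$p\cdot e_2=\theta_1/\pi$. We regard $\zeta$ and
$$
\alpha(p)=\frac1{|1-\zeta|},\qquad
\beta(p)=\frac{|\zeta|}{|1-\zeta|},\qquad
\kappa=\frac{\zeta}{1-\zeta}
$$
as functions of $p$. Throughout, $\zeta$ stays in a compact subset of
the upper half-plane. Let $A_p$ be the operator with the constant
weights $\alpha(p),\beta(p)$. For $d=(t,x)$ put
\begin{equation}\label{Kp}
K_p(d)=\frac{|\zeta|^x}{|1-\zeta|^t}\,\frac1{2\pi i}
\int_{\bar\zeta}^{\zeta}(1-y)^t\,y^{-x-1}\,dy ,
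\end{equation}
where the path crosses the positive axis if $t\ge0$ and the negative
axis if $t<0$. This is a conjugate of the incomplete beta kernel. Direct
integration gives $A_pK_p=1$ and $A_p(0,-e_j)K_p(-e_j)=\theta_j/\pi$.

For a real function $H$, let $\omega_H(t,x)=(-1)^xe^{i\pi H(t,x)}$. When
$H$ is the linear function $p$, this is the phase of
$(1-\zeta)^t\zeta^{-x}$. The numbers $c_j(p)=A_p(0,-e_j)\,\omega_p(-e_j)$
are therefore
\begin{equation}\label{cj}
c_0=1,\qquad c_1=-1-\kappa,\qquad c_2=\kappa .
\end{equation}

\subsubsection{}

Write $\dd=1+|d|$, and define $\rho_p$ by
$$
K_p=2\Re(\omega_pk_p)+\rho_p,\qquad
k_p(d)=\frac{i}{2\pi(x+\kappa t)},\qquad k_p(0)=0 .
$$

\begin{lemma}\label{single}
We have $\rho_p(d)=O(\dd^{-2})$ and $\partial_p\rho_p(d)=O(\dd^{-1})$.
If $|d|\le r^{-1/2}$, then replacing $(1-y)^t$ in \eqref{Kp} by
$(q^{1/2}y;q)_\infty/(q^{t+1/2}y;q)_\infty$ produces
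$2\Re\big(e^{r\kappa t^2/2}\omega_pk_p\big)+\rho_p+O(r)$.
\end{lemma}

\begin{proof}
If $|t|\ge|x|$, integrate along the circle $|y|=|\zeta|$. Otherwise use
the arc of $|1-y|=|1-\zeta|$ on which $|y/\zeta|^{-x}\le1$. This is
allowed because the integrand is regular at $1$ for $t\ge0$, regular at
$0$ for $x<0$, and has no residue at infinity for $t<0<x$.

On the upper half of the path the normalized integrand is
$O(e^{-c|d||y-\zeta|})$. The logarithmic derivative of $(1-y)^ty^{-x}$
at $\zeta$ is $-(x+\kappa t)/\zeta$. Hence, if an extra factor $g(y)$ is
inserted, one integration by parts shows that a neighborhood of $\zeta$
contributes
\begin{equation}\label{endpt}
g(\zeta)\,\omega_pk_p+O\big(\|g\|_{C^1}\dd^{-2}\big).
\end{equation}
Taking $g=1$ gives the bound on $\rho_p$. When $\rho_p$ is
differentiated in $\zeta$, the derivative of the integral cancels the
derivative of the factor $(1-\zeta)^t\zeta^{-x}$ in $\omega_pk_p$. What
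remains is $O(|d||\rho_p|+\dd^{-1})$.

For the last claim, let $1+g$ be the ratio of the new integrand to the
old one. Near $\zeta$ we have $\|g\|_{C^1}=O(rt^2)$ and
$\log(1+g(\zeta))=r\kappa t^2/2+O(r^2|t|^3)$, and \eqref{endpt} applies.
Away from the endpoints, changing the $|t|$ factors one at a time shows
that the normalized integrands differ by $O(rt^2e^{-c|d|})$.
\end{proof}

\subsection{The limit shape}

\subsubsection{}

By the midpoint rule, $\log F_v=S_v/r+O(r)$ locally uniformly in the
upper half-plane, where
$$
S_v(z)=\tfrac12r^2tx-rx\log z-\Li_2(1/z)+\Li_2(q^tz)
$$
depends only on $rv$. The point $v$ is in the \emph{bulk} if
$1,\alpha(v),\beta(v)$ satisfy the strict triangle inequalities. These
weights then come from a unique $\zeta$, which is the point $z_*$ of
\cite{OR}. Since
$$
zS_v'(z)=-rx-\log\big((1-1/z)(1-q^tz)\big),
$$
the point $z_v=q^{-t}\zeta$ is critical, and
$(z\partial_z)^2S_v(z_v)=2i\Im\kappa$. The limit shape is the function
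$x+\Im S_v(z_v)/\pi r$. Differentiating the critical value shows that
its gradient is the slope corresponding to $\zeta$.

\subsubsection{}

From now on $rv_0$ converges to a point of the bulk, $p_0$ is the slope
at $v_0$, and
$$
L\to\infty,\qquad rL\to0,\qquad \ep=rL^2,\qquad \bar\ep=\max(1,\ep).
$$
For $\lambda=1,\frac12,\frac13,\dots$, let $P_\lambda$ be the measure
$\fM_{q^\lambda}$, translated so that $v_0/\lambda$ becomes the origin.
Let $H_\lambda$ be its limit shape, normalized by $H_\lambda(0)=0$. Thus
$H_\lambda(v)=H_1(\lambda v)/\lambda$, and we put $H_0(v)=p_0\cdot v$.
Proposition \ref{kernel} below shows that the kernel of $P_\lambda$
converges to $K_{p_0}$ as $\lambda\to0$. The local limit $P_0$, governed
by $(A_{p_0},K_{p_0})$, is the incomplete beta process.

\subsubsection{}

We identify the plane with $\C$ by
\begin{equation}\label{embed}
(t,x)\longmapsto\frac{x+\kappa t}{\sqrt{\Im\kappa}},
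\qquad\kappa=\kappa(p_0),
\end{equation}
and use the resulting Euclidean structure. The disc of radius $R$ about
$0$ is denoted $B_R$. Define the vector
$\Theta(p)=e_2\log\alpha(p)-e_1\log\beta(p)$, so that
$\eta_1\log\alpha+\eta_2\log\beta=\Theta\cdot\nabla h$.

At $p_0$, the pair $(c_1,c_2)$ is a real multiple of $(-e_2,e_1)$, and
$\det(e_1,e_2)=-1$. Differentiating $\sum c_j(p)=0$ there gives
\begin{equation}\label{dTheta}
d\Theta=i\pi\big((dp\cdot e_1)e_2-(dp\cdot e_2)e_1\big)=\pi\,dp .
\end{equation}
The weights of $P_\lambda$ satisfy
$\Theta(\nabla H_\lambda(v))=\Theta(p_0)+\lambda rv/2$. So the Hessian
of $H_\lambda$ at $0$ is $\lambda r/2\pi$ times the identity, and
\begin{equation}\label{quad}
\ep^{-1}(H_\lambda-H_0)(Lu)=\lambda\,\fq(u)+O(rL),
\qquad \fq(u)=\frac{|u|^2}{4\pi},
\end{equation}
locally uniformly with all derivatives.

\section{Asymptotics of the kernel}\label{secK}

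\subsection{An approximate inverse}

For a smooth function $H$, let $A^H$ be the Kasteleyn operator with
weights $\alpha(\nabla H(v))$ and $\beta(\nabla H(v))$. The operator of
$P_\lambda$ is $A^{H_\lambda}$. With $d=v-v'$ and $p=\nabla H(v')$, put
$$
K^H(v,v')=2\Re\Big(\omega_H(v)\overline{\omega_H(v')}\,k_p(d)\Big)
+\rho_p(d).
$$

\begin{lemma}\label{param}
If $\nabla^2H=O(\varrho)$ in a disc, then
$(A^HK^H-1)(v,v')=O(\varrho/\dd)$ in that disc.
\end{lemma}

\begin{proof}
Let $m(d)=\sum_jc_j(p)k_p(d-e_j)$. By \eqref{cj}, the terms of order $0$
and $1$ in its Taylor expansion vanish, so $m(d)=O(\dd^{-3})$. In row
$v$ we have $A^H-A_p=O(\varrho|d|)$, and therefore
$$
A^H\rho_p=A_p\rho_p+O(\varrho/\dd)
=\delta_{vv'}-2\Re\big(\omega_p(d)m(d)\big)+O(\varrho/\dd).
$$
The numbers $c_j'=A^H(v,v-e_j)\,\omega_H(v-e_j)/\omega_H(v)$ equal
$c_j(\nabla H(v))+O(\varrho)$. Hence the differences $c_j'-c_j(p)$ are
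$O(\varrho\dd)$ and their sum is $O(\varrho)$. It follows that
$\sum_jc_j'k_p(d-e_j)=m(d)+O(\varrho/\dd)$. Altogether,
$$
(A^HK^H-1)(v,v')=2\Re\Big[\big(\omega_H(v)\overline{\omega_H(v')}
-\omega_p(d)\big)m(d)\Big]+O(\varrho/\dd),
$$
and the factor multiplying $m(d)$ is $O(\varrho|d|^2)$.
\end{proof}

\subsection{Saddle points}

\subsubsection{}

We now compare \eqref{K} with $K^H$, where $H$ is the limit shape of
$\fM_q$. On the circle $|z|=q^{-t/2}$ we have $\Re S_v=0$. The radial
derivative of $\Re S_v$ there is positive for $|\arg z|<\theta_0$ and
negative for $|\arg z|>\theta_0$, where $\theta_0=\arg z_v$. As in
\cite{OR}, we push the circle slightly in either direction. For a small
fixed $\nu>0$, the contours
$$
\gamma_v^\pm=\big\{q^{-t/2}
\exp\big(i\vartheta\pm\nu(|\vartheta|-\theta_0)\big):
|\vartheta|\le\pi\big\}
$$
satisfy
\begin{equation}\label{decay}
|F_v(z)|^{\pm1}\le
C\exp\big(-c\,\dist(z,\{z_v,\bar z_v\})^2/r\big),
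\qquad z\in\gamma_v^\pm .
\end{equation}
Near the positive axis, $\gamma_v^\pm$ may pass among the zeros of
$F_v^{\pm1}$. It stays away from the poles, so comparison of the sum
with the integral still gives $\pm r\log|F_v|\le\pm\Re S_v+o(1)$, which
suffices for \eqref{decay}.

Suppose that $r|d|$ is small. Move $z$ to $\gamma_v^+$ or to
$\gamma_{v'}^+$, and move $w$ to $\gamma_{v'}^-$. The contours cross
transversally at two points $z_\times,\bar z_\times$, and the residue at
$z=w$ gives
\begin{equation}\label{split}
K(v,v')=\frac1{2\pi i}\int_{\bar z_\times}^{z_\times}
\frac{F_v(z)}{F_{v'}(z)}\frac{dz}z+
\frac1{(2\pi i)^2}\iint\frac{F_v(z)}{F_{v'}(w)}\frac{dz\,dw}{z(z-w)},
\end{equation}
with the path of the first integral chosen as in \eqref{Kp}.

\subsubsection{}

First let $|d|\le r^{-1/2}$. Write $d=(t,x)$, and let $p,\zeta,\kappa$
refer to $v'$. We use $\gamma_{v'}^+$, on which \eqref{decay} also holds
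for $F_v$ because $z_v-z_{v'}=O(r^{1/2})$. Then $z_\times=z_{v'}$. After
the substitution $z=z_{v'}y/\zeta$, Lemma \ref{single} evaluates the
first term of \eqref{split} as
$$
e^{rtx/2}\Big(2\Re\big(e^{r\kappa t^2/2}\omega_pk_p\big)+\rho_p\Big)
+O(r).
$$

In the double integral, the parts where $z$ and $w$ are near different
saddle points contribute $O(r)$. Near $(z_{v'},z_{v'})$, put
$z=z_{v'}e^s$, $w=z_{v'}e^{s'}$, $u=x+\kappa t$ and
$\Sigma=2i\Im\kappa/r$. On the scale $s,s'\asymp r^{1/2}$, Taylor
expansion has relative error $O(r^{1/2})$, and the integral of the
absolute value is $O(r^{1/2})$. So, up to $O(r)$, this part equals
$e^{rtx/2+r\kappa t^2/2}\omega_p(d)$ times
\begin{equation}\label{gauss}
\frac1{(2\pi i)^2}\iint e^{\Sigma(s^2-s'^2)/2-us}\,
\frac{ds\,ds'}{s-s'}
=\frac i{2\pi}\,\frac{e^{-u^2/2\Sigma}-1}{u}.
\end{equation}
Here $s$ and $s'$ run over the lines of directions $e^{i\pi/4}$ and
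$e^{3i\pi/4}$. To verify \eqref{gauss}, rescale so that $\Sigma=-1$, $s$
is real and $s'$ is imaginary. With $\xi=s+s'$, the left side becomes
$$
\frac{-i}{4\pi^2}\int_\C e^{-|\xi|^2/2-u(\xi+\bar\xi)/2}\,
\frac{d^2\xi}{\bar\xi},
$$
which is evaluated by expanding in powers of $u$.

Adding the conjugate contribution, we find
$$
K(v,v')=2\Re\big(e^g\omega_pk_p\big)+\rho_p+O(r),\qquad
g=\frac{rtx+r\kappa t^2}2-\frac{u^2}{2\Sigma}
=\frac{ir|u|^2}{4\Im\kappa}.
$$
By the formula for the Hessian of the limit shape, applied at $v'$, we
have $g=i\pi(H(v)-H(v')-p\cdot d)+O(r^2|d|^3)$. Thus $K=K^H+O(r)$.

\subsubsection{}

Next let $r|d|$ lie between two small positive constants, and use
$\gamma_v^+$. Now $|z_v-z_{v'}|\ge c$, so the double integral is $O(r)$
by \eqref{decay}. Take the single integral along the circle
$|z|=|z_\times|$. On this arc $|F_v/F_{v'}|$ is largest at the
endpoints, where it is $O(e^{-c/r})$. Hence $K(v,v')=O(r)$.

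The remaining distances follow from Lemma \ref{param}. Fix a small
$\delta>0$. Let $\chi$ be a cutoff equal to $1$ on $B_{\delta/r}$ and
supported in $B_{2\delta/r}$, with gradient $O(r)$. For $|v|=o(1/r)$,
consider the row vector $k=K(v,\cdot)\chi$. The bound just proved and
$KA=1$ give $kA=\delta_v+O(r^2)$. Put $E=AK^H-1$ on $B_{3\delta/r}$.
Multiplying by $K^H$, we get
$$
k(1+E)=K^H(v,\cdot)+O(r).
$$
The columns of $E$ have $\ell^1$ norm at most $C\delta<\frac12$. Moreover
$K^HE=O\big(r\log\frac1{r\dd}\big)$ and $K^HE^2=O(r)$. Summing the
Neumann series completes the proof of the following statement.

\begin{proposition}\label{kernel}
For $v,v'$ within distance $o(1/r)$ of $v_0$, the kernel of $\fM_q$ and
its limit shape $H$ satisfy
$$
K(v,v')-K^H(v,v')=O\Big(r\log\frac1{r\dd}\Big).
$$
For $|d|\le r^{-1/2}$ the error is $O(r)$.
\end{proposition}

This applies to each $P_\lambda$, $\lambda>0$, with $\lambda r$ in place
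of $r$. The kernel of $P_0$ is exactly $K^{H_0}$.

\subsection{Perturbed weights}

\subsubsection{}

Let $\lambda\in\{0,\frac12,1\}$ and $H=H_\lambda+\varphi$, where
$\varphi$ is smooth and supported in $B_{ML}$ for a fixed $M$. Assume
that
$$
\nabla^2\varphi=O(\varrho),\qquad \varrho\ge r,\qquad \varrho L\to0 .
$$

\begin{definition}
The \emph{perturbation of $P_\lambda$ with profile $H$} is the
probability measure $R$ with density proportional to
$$
\exp\sum_v\big(\Theta(\nabla H(v))-\Theta(\nabla H_\lambda(v))\big)
\cdot\nabla h(v)
$$
with respect to $P_\lambda$.
\end{definition}

\begin{proposition}\label{tilt}
In $B_{3ML}$, the measure $R$ is governed by $(A^H,K')$, where
$K'=K^H+O(\varrho\log L)$. In particular,
\begin{equation}\label{mean}
\E_R\nabla h(v)=\nabla H(v)+O(\varrho\log L).
\end{equation}
\end{proposition}

\begin{proof}
Let $(A,K)$ govern $P_\lambda$. By Proposition \ref{kernel}, on
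$B_{4ML}$ we have $K-K^{H_\lambda}=O(r\ell)$, where
$\ell=\min(\log L,\log\frac1{r\dd})$. For $v'\in B_{4ML}$ and all $v$,
define
$$
G(v,v')=\frac{K(v,v'+(0,1))-e^{-i\theta_0}K(v,v')}{2i\sin\theta_0},
\qquad J(v,v')=2\Re\big(e^{-i\pi\varphi(v')}G(v,v')\big),
$$
where $\theta_0$ corresponds to $p_0$. Note that $2\Re G=K$. We claim
that
\begin{equation}\label{match}
J-K^H=O(\varrho+r\ell)\qquad\text{for }\tfrac32ML\le|v|\le4ML .
\end{equation}
If $v'\notin B_{ML}$, then $J=K$ and $K^H=K^{H_\lambda}$. If
$v'\in B_{ML}$, then $|d|\asymp L$, and
$$
G=G_0+O(L^{-2}+r\ell),\qquad
G_0=\omega_{H_\lambda}(v)\overline{\omega_{H_\lambda}(v')}\,k_{p_0}(d).
$$
All slopes involved are within $O(\varrho L)$ of $p_0$, so Lemma
\ref{single} gives
$$
K^H-K^{H_\lambda}=2\Re\big((e^{-i\pi\varphi(v')}-1)G_0\big)+O(\varrho).
$$
The difference $J-K$ is the same main term with $G$ in place of $G_0$.
Since $\varphi=O(\varrho L^2)$, the claim follows.

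Let $\chi$ be a cutoff equal to $1$ on $B_{2ML}$ and supported in
$B_{3ML}$, with gradient $O(1/L)$. Put $\widetilde K=\chi K^H+(1-\chi)J$.
In the rows with $|v|\ge\frac32ML$ we have $A^HJ=1$. Therefore
$$
E:=A^H\widetilde K-1=\chi(A^HK^H-1)+[A^H,\chi](K^H-J).
$$
This matrix vanishes outside $B_{4ML}$, and its entries are
$O(\varrho/\dd+r\ell/L)$. The $\ell^1$ norms of its columns are
$O(\varrho L+rL\log\frac1{rL})=o(1)$. Since $\widetilde K=O(1/\dd)$, we
also have $\widetilde KE=O(\varrho\log L)$. Hence
$K'=\widetilde K(1+E)^{-1}$ satisfies $A^HK'=1$ and
$K'=K^H+O(\varrho\log L)$.

It remains to identify $K'$. Each of its columns is a finite combination
of columns of $K$ plus a finitely supported vector. Thus $K(AK')=K'$,
that is,
$$
NK'=K,\qquad N=1+K(A^H-A).
$$
If $A'$ differs from $A$ on finitely many dimers, the determinantal
formula shows that the $P_\lambda$-expectation of $\prod A'(e)/A(e)$,
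taken over the dimers present, is $\det(1+K(A'-A))$. In particular,
$\det N>0$. The factorization
$$
1+K(A'-A)=N\big(1+K'(A'-A^H)\big)
$$
now shows that the dimer probabilities of $R$ are given by $(A^H,K')$.
Also $NK'A^H=KA^H=N$, so $K'A^H=1$. Finally, \eqref{mean} follows from
the values $K'(v-e_j,v)$.
\end{proof}

\subsubsection{}

For large windows we also need the following concentration bound.

\begin{lemma}\label{conc}
For every fixed $c>0$, with $R$-probability tending to $1$, the
oscillation of $h-H$ on $B_{ML}$ is $O(L^c+\varrho L\log L)$.
\end{lemma}

\begin{proof}
Let $Z$ be $h(v)-h(v')$ minus its mean. By \eqref{mean} and a union
bound, it is enough to prove $\E_RZ^{2k}\le C_k(\log L)^{4k}$ for every
$k$.

Join $v$ to $v'$ by $2k$ lattice paths that follow two-segment broken
lines with different angles. Delete the first and last $C_k$ steps of
each. Then steps of different paths, at distances $n$ and $n'$ from
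$\{v,v'\}$, are at least $c_k\sqrt{nn'}$ apart. Let $Z_i=Z+O(1)$ be the
centered increment of $h$ along the $i$th path. By \eqref{incr} it is a
signed sum of centered dimer indicators.

The expectation of a product of centered indicators of distinct dimers
is the usual determinant with its diagonal set to zero. Since
$K'=O(\log L/\dd)$, we get
$$
\Big|\E_R\prod_iZ_i\Big|\le C_k(\log L)^{2k}
\sum_{n_1,\dots,n_{2k}\le CL}\frac1{n_1\cdots n_{2k}}
\le C_k(\log L)^{4k}.
$$
It remains to note that $\prod Z_i\ge\frac12Z^{2k}-C_k$.
\end{proof}

\section{Linear statistics}\label{secL}

\subsection{A bound for the Laplace transform}

For a smooth compactly supported vector field $a$, put
$$
X[a]=\frac1L\sum_va(v/L)\cdot(\nabla h(v)-p_0).
$$
Write $\Lambda(X)=\log\E\,e^{X-\E X}$, with expectations taken under
$P_\lambda$. We will use that the diagonal slice $\mu(t)$ of a diagram
sampled from $\fM_q$ has the Schur distribution \cite[Section 2.2]{OR}
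\begin{equation}\label{schur}
\Prob(\mu(t)=\mu)\ \propto\ q^{|t||\mu|}\,
s_\mu(q^{1/2},q^{3/2},\dots)^2 .
\end{equation}

\begin{lemma}\label{subg}
If $a$ is supported in a fixed disc and $rL\le1$, then
$\Lambda(yX[a])\le Cy^2\|a\|_{C^2}^2$ for all real $y$ and all
$\lambda$.
\end{lemma}

\begin{proof}
Consider $n$ random real points with law proportional to
$\prod_{i<j}(y_i-y_j)^2\prod w(dy_i)$. They form a determinantal process
whose kernel is the projection $\Pi$ in $L^2(w)$ onto polynomials of
degree less than $n$. The variance of $\sum g(y_i)$ is the squared
Hilbert--Schmidt norm of $(1-\Pi)g\Pi$. For $g(y)=1/(y-z)$ this operator
has rank at most one, so the variance is at most $|\Im z|^{-2}$.

A real $C^2$ function supported in a fixed interval has a compactly
supported extension $\tilde g$ to $\C$ with
$|\bar\partial\tilde g|\le C\|g\|_{C^2}|\Im z|$, and
$$
g(y)=\frac1\pi\int_\C\frac{\bar\partial\tilde g(z)}{y-z}\,d^2z .
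$$
So the variance of $\sum g(y_i)$ is at most $C\|g\|_{C^2}^2$, whatever
the weight $w$. Applying this to the weights $e^{sg}w$ and integrating
twice in $s$, we obtain $\Lambda(s\sum g(y_i))\le Cs^2\|g\|^2_{C^2}$.

By the principal specialization of Schur polynomials, \eqref{schur} is a
limit of such ensembles in the variables $y_i=q^{\mu_i-i}$. The class of
ensembles is invariant under affine maps of $y$. On an interval of
length $O(L)$, a suitable affine function of $q^x$ is a smooth function
of $x/L$ with a smooth inverse, uniformly for $rL\le1$. The bound thus
holds for smooth statistics of the horizontal tiles in one slice.

The measure $\fM_q$ is invariant under permutations of the three axes,
so the same is true for the other two kinds of tiles along their own
lattice lines. Up to a constant, $X[a]$ is $1/L$ times a sum of $O(L)$
such statistics, and $\Lambda$ is convex. This proves the lemma for
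$\lambda>0$, and $\lambda=0$ is a limiting case.
\end{proof}

\subsection{The exact exponent}

\subsubsection{}

Let $\cH$ be the Hilbert space of functions on $\C$ with square
integrable gradient, modulo constants, with
$\langle f,g\rangle=\pi\int\nabla f\cdot\nabla g$. The space
$C_c^\infty(\C)$ is dense in it. Define $U_a\in\cH$ by
$\langle U_a,g\rangle=\int a\cdot\nabla g$.

Whenever functions or vector fields depend on $r$ below, their supports
stay in a fixed disc. Suppose that $g_r\to g$ in $C^3$ and
$y=O(\bar\ep)$. By \eqref{dTheta}, the perturbation $R$ of $P_\lambda$
with profile $H_\lambda+yg_r(\cdot/L)$ has
\begin{equation}\label{dens}
\frac{dR}{dP_\lambda}\ \propto\ e^{yX[a_r]},
\qquad a_r\to\pi\nabla g\ \text{ in }C^2 .
\end{equation}

\begin{theorem}\label{laplace}
Let $\lambda\in\{0,\frac12,1\}$, and let $a_r\to a$ in $C^2$, with $a$
smooth. Then under $P_\lambda$, uniformly for $y=O(\bar\ep)$,
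$$
\E X[a_r]=\lambda\ep\int a\cdot\nabla\fq+o(\ep),\qquad
\Lambda(yX[a_r])=\tfrac12y^2\|U_a\|^2+o(\bar\ep^{\,2}).
$$
\end{theorem}

\begin{proof}
The mean is given by \eqref{mean} with $\varphi=0$ and by \eqref{quad}.

Let $f\in C_c^\infty$, and let $R_y\propto e^{T_y}P_\lambda$ be the
perturbation with profile $H_\lambda+yf(\cdot/L)$. As in \eqref{dens},
$\partial_yT_y$ is a constant plus $X[a']$, where $a'=\pi\nabla f+o(1)$.
Apply \eqref{mean} with $\varrho=\bar\ep/L^2$. This gives
$$
\partial_y\Lambda(T_y)=\E_{R_y}X[a']-\E X[a']=y\|f\|^2+o(\bar\ep),
$$
and so $\Lambda(T_y)=\frac12y^2\|f\|^2+o(\bar\ep^{\,2})$.

The function $U_a$ is smooth and harmonic near infinity, and we may take
$U_a(u)=O(1/|u|)$. Choose $f(u)=\chi(u/M)U_a(u)$, where $\chi$ is a
fixed cutoff equal to $1$ near $0$ and $M$ is large. Then $f\to U_a$ in
$\cH$ as $M\to\infty$. The divergence of $a-\pi\nabla f$ has integral
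zero and has the form $M^{-3}m(u/M)$, where the support and all
derivatives of $m$ are bounded uniformly in $M$. Hence
$$
a=\pi\nabla f+M^{-2}b(\cdot/M)+\nabla^\perp\gamma ,
$$
where $\gamma\in C_c^\infty$, and $b$ has support and $C^2$ norm bounded
uniformly in $M$.

The statistic of the second term is $1/M$ times that of $b$ at scale
$ML$. For the third term, note that every tiling satisfies
$$
\sum_{v,j}\big(\gamma(v/L)-\gamma((v-e_j)/L)\big)\,\eta_j(v)=0 .
$$
By Taylor's formula, $X[\nabla^\perp\gamma]$ is therefore a constant
plus $X[b']$ with $\|b'\|_{C^2}=O(1/L)$. Lemma \ref{subg} and
\eqref{dens} now give
$$
\Lambda\big(s(T_y-yX[a_r])\big)\le\delta^2s^2y^2\quad\text{for all real }s,
\qquad\delta=C/M+o(1).
$$
By convexity of $\Lambda$, for $0<\vartheta<1$,
$$
\frac{\Lambda(T_{\vartheta y})}{\vartheta}-\frac{\delta^2y^2}{1-\vartheta}
\le\Lambda(yX[a_r])\le
\vartheta\Lambda(T_{y/\vartheta})+\frac{\delta^2y^2}{1-\vartheta}.
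$$
Let $r\to0$, then $M\to\infty$, and then $\vartheta\to1$.
\end{proof}

\subsubsection{}

Suppose that $\ep\to\infty$, and let $R$ be as in \eqref{dens} with
$y=\ep$. By the theorem, for fixed $s>1$ the norm of $dR/dP_\lambda$ in
$L^s(P_\lambda)$ is $\exp\big(\frac{s-1}2\ep^2\|g\|^2+o(\ep^2)\big)$.
H\"older's inequality, with $s$ close to $1$, gives for any events $\cE$
\begin{equation}\label{cost}
R(\cE)\ge\tfrac13\quad\Longrightarrow\quad
P_\lambda(\cE)\ge\exp\big(-\tfrac12\ep^2\|g\|^2-o(\ep^2)\big).
\end{equation}

\section{From kernels to total variation}\label{secT}

\subsection{Two monomers}

\subsubsection{}

Let $W=L\cW$, and let $(A,K)$ govern $P_\lambda$. Let $\cD$ be the set
of dimers $e=(w_e,b_e)$ with $w_e\in W$. By inclusion and exclusion, the
probability that the dimers of $\cD$ present in the tiling form the set
$\xi$ is
$$
P_\lambda(\xi)=(-1)^{|\cD\setminus\xi|}\det\mathsf M_\xi,\qquad
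\mathsf M_\xi(e,e')=A(e)K(b_e,w_{e'})-\delta_{ee'}1_{e\notin\xi}.
$$
Put $\mathsf U(e,w)=A(e)K(b_e,w)$ and $\mathsf V(b,e)=K(b,w_e)$, and
consider the bordered determinant
$$
\Delta_\xi(b,w)=\det\begin{pmatrix}\mathsf M_\xi&\mathsf U(\cdot,w)\\
\mathsf V(b,\cdot)&K(b,w)\end{pmatrix}.
$$
We will show that, for fixed $M$,
\begin{equation}\label{monomer}
\sum_{b,w}\sum_\xi|\Delta_\xi(b,w)|=O(L^{4-1/20}),
\end{equation}
where $b,w\in B_{ML}$ are not ends of dimers in $\cD$. The left side is
continuous in finitely many entries of $A$ and $K$, and the bound will
be uniform in $\lambda>0$. It is thus enough to treat $\fM_q$. We use
the untranslated coordinates $(t,x)$.

\subsubsection{}

We use the infinite wedge formalism of \cite[Section 2]{OR}. There the
kernel is a normalized vacuum matrix element of the product of the
transfer matrices, with a fermion $\psi$ inserted at $b$ and a fermion
$\psi^*$ at $w$. The transfer matrices have nonnegative entries and act
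in the same way in every charge. Forcing given dimers to be present
amounts to inserting the fermions at their ends, with the factors
$A(e)$; see \cite[Section 4]{BBCCR}.

By Wick's formula and inclusion and exclusion, $\pm\Delta_\xi(b,w)$ is
therefore the sum of those terms in the matrix element for $K(b,w)$
whose configuration on $\cD$ is $\xi$. Consequently,
$\sum_\xi|\Delta_\xi(b,w)|$ is at most the same matrix element with
$\psi_x,\psi_x^*$ replaced by $\sigma_x,\sigma_x^*$. These are the
operators that add and remove a particle at $x$ without a sign.

Conjugate at time $t$ by the operator that multiplies the basis vector
of a partition $\mu$, in any charge, by $q^{t|\mu|/2}$. The vectors
coming from the past and from the future, whose product is
\eqref{schur}, then both become multiples of the unit vector
$$
\Omega_t(\mu)=\Prob(\mu(t)=\mu)^{1/2}\ \propto\
q^{|t||\mu|/2}s_\mu(q^{1/2},q^{3/2},\dots).
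$$
The normalized transfer matrices become
$$
\mathcal T_t(\mu',\mu)=
\frac{\Prob(\mu(t-1)=\mu,\ \mu(t)=\mu')}{\Omega_{t-1}(\mu)\,\Omega_t(\mu')},
$$
and they have norm at most $1$ by the Cauchy--Schwarz inequality.

Adding a particle at $(t,x)$ raises $|\mu|$ by $\tilde x$ from charge
$0$, and by $\tilde x+1$ from charge $-1$. So the conjugation reproduces
the normalization \eqref{gauge}, up to a factor at most $e^{r|t-t'|/2}$.
Summing over $b$ and $w$ in the slices $t$ and $t'$, we obtain the bound
$CN_tN_{t'}$, where
$$
N_t=\max\Big(\Big\|\sum_x\sigma_x\Omega_t\Big\|,\
\Big\|\sum_x\sigma_x^*\Omega_t\Big\|\Big)
$$
and $x$ runs over the slice $t$ of the disc.

\subsubsection{}

For $x<y$, let
$m(x,y)=(\sigma_x\Omega_t,\sigma_y\Omega_t)
=(\sigma^*_x\Omega_t,\sigma^*_y\Omega_t)$.
The vector $\Omega_t$ is obtained from the vacuum by a vertex operator,
so Wick's formula holds for it. Its two-point function
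$$
\Pi(i,j)=(\psi_i\psi_j^*\Omega_t,\Omega_t)=K((t,i),(t,j))
$$
is real and symmetric, and $0\le\Pi\le1$ as an operator. Following
\cite{LSM}, we use the identity
$$
(\sigma_x+\sigma_x^*)(\sigma_y+\sigma_y^*)=
\pm\prod_{x\le i<y}(\psi_i-\psi_i^*)(\psi_{i+1}+\psi_{i+1}^*).
$$
Contractions between two factors of the same kind vanish because $\Pi$
is symmetric. Hence
$$
2m(x,y)=\big|\det[(2\Pi-1)(i,j)]_{x\le i<y,\ x<j\le y}\big| .
$$
The full rows of $2\Pi-1$ have norm at most $1$, so Hadamard's
inequality gives
$$
4m(x,y)^2\le\exp\Big(-4\sum_{x<i<y}\ \sum_{j\le x}\Pi(i,j)^2\Big).
$$

Let $n=\sqrt{y-x}$, so that $rn^2=o(1)$. By Proposition \ref{kernel},
for $i\ne j$ within distance $n$ of $x$,
$$
\Pi(i,j)=\frac{\sin(\theta_0(i-j))}{\pi(i-j)}+O(rn),
$$
with $\theta_0$ taken at $(t,x)$. The double sum is thus at least
$\frac1{2\pi^2}\log n-C$. Since $2\pi^2<20$, we get
$m(x,y)\le C(y-x)^{-1/20}$. Therefore $N_t^2=O(L^{2-1/20})$, and summing
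over $t,t'$ proves \eqref{monomer}.

\subsection{Comparison of two measures}

\begin{proposition}\label{compare}
Let $\cO$ be a fixed neighborhood of $\overline\cW$. Suppose that a
random tiling $R$ is governed in $L\cO$ by $(A,K')$, where $A$ is the
operator of $P_\lambda$, and that $|K'-K|\le\delta$ there. Then
$\|R-P_\lambda\|_W\le C\delta L^{2-1/20}$.
\end{proposition}

\begin{proof}
Let $D=K'-K$, so that $AD=DA=0$ inside $L\cO$. Take a function in
$C_c^\infty(\cO)$ equal to $1$ near $\overline\cW$, and let $\chi$ be
its dilation by $L$. The matrix
$$
\mathsf B=A\chi D\chi A=[A,\chi]\,D\,[\chi,A]
$$
has entries $O(\delta L^{-2})$ and is supported where $\chi$ varies.
Since $\chi D\chi=K\mathsf BK$, the matrix $\mathsf M_\xi$ for $R$ is
$\mathsf M_\xi+\mathsf{UBV}$. If $P_\lambda(\xi)>0$, then
$$
\frac{R(\xi)}{P_\lambda(\xi)}=\det(1+\mathsf B\mathsf G_\xi),\qquad
\mathsf G_\xi=\mathsf V\mathsf M_\xi^{-1}\mathsf U
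=K\pm\frac{\Delta_\xi}{P_\lambda(\xi)} .
$$
Put $y_\xi=\max|\mathsf B|\sum_{b,w}|\mathsf G_\xi(b,w)|$, with $b,w$ in
the support of $\mathsf B$. Expand the determinant in principal minors
and apply Hadamard's inequality to their columns. This gives
$$
\min\big(1,|\det(1+\mathsf B\mathsf G_\xi)-1|\big)\le
\min\Big(1,\sum_{k\ge1}\frac{k^{k/2}y_\xi^k}{k!}\Big)\le Cy_\xi .
$$
Therefore
$$
\|R-P_\lambda\|_W=\sum_\xi(P_\lambda(\xi)-R(\xi))_+
\le\frac{C\delta}{L^2}\sum_{b,w}
\Big(|K(b,w)|+\sum_\xi|\Delta_\xi(b,w)|\Big).
$$
The sum of $|K(b,w)|$ is $O(L^3)$, and \eqref{monomer} bounds the rest.
\end{proof}

\section{The distance}\label{secD}

\subsection{The optimal perturbation}

\subsubsection{}

Call $f\in C_c^\infty(\C)$ \emph{admissible} if $f-\fq$ is constant on a
neighborhood $\cO$ of $\overline\cW$. Let $f_*$ be the element of least
norm in the closure of the admissible functions in $\cH$. By
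\eqref{defa},
\begin{equation}\label{norm}
\frac{\|f_*\|}{\sqrt8}=\frac{\sa(\cW)}{8\pi}.
\end{equation}

Since $\cW$ is a connected Lipschitz domain, the test functions that are
constant near $\overline\cW$ are dense in
$\{g\in\cH:\nabla g=0\text{ on }\cW\}$. So $f_*$ lies in the orthogonal
complement of this subspace. That complement is the closure of the set
of $U_a$ with $a$ compactly supported in $\cW$.

Given $\delta>0$, we fix an admissible $f$ and such a field $a$ with
$$
\|f-f_*\|\le\delta,\qquad\|U_a-f_*\|\le\delta .
$$
The statistic $Y=X[a]$ is determined by the tiles in $W$, and
$\int a\cdot\nabla\fq=\langle U_a,f_*\rangle$.

\subsubsection{}

Let $\lambda,\lambda'\in\{0,\frac12,1\}$. Multiplying the error term of
\eqref{quad} by a cutoff, we find functions $g_r\to(\lambda'-\lambda)f$
in $C^3$ such that
\begin{equation}\label{profile}
H_\lambda+\ep g_r(\cdot/L)=H_{\lambda'}+\mathrm{const}
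\quad\text{on }L\cO .
\end{equation}
Let $R_{\lambda,\lambda'}$ be the perturbation of $P_\lambda$ with this
profile. On $L\cO$ it has the same Kasteleyn operator as $P_{\lambda'}$.
By Proposition \ref{tilt} with $\varrho=r$, the two kernels differ there
by $O(r\log L)$. Proposition \ref{compare} gives
\begin{equation}\label{close}
\|R_{\lambda,\lambda'}-P_{\lambda'}\|_W=O(\ep L^{-1/20}\log L).
\end{equation}

By passing to subsequences, we may assume that $\ep$ has a finite limit,
or that $\ep\to\infty$ with $\ep\le L^{1/30}$, or that $\ep>L^{1/30}$.

\subsection{Windows up to the critical size}

Let $\ep$ have a finite limit, possibly $0$, and take expectations under
$P_1$. By \eqref{dens} and Theorem \ref{laplace}, the density of
$R_{1,0}$ is $e^{-\ep Z}/\E e^{-\ep Z}$, where $Z$ is centered and
converges with all exponential moments to a normal variable of variance
$\|f\|^2$. Put
$$
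\Xi=\frac1\ep\Big(1-\frac{e^{-\ep Z}}{\E e^{-\ep Z}}\Big).
$$
This variable is bounded in $L^2$, and $\Xi-Z\to0$ in $L^2$ if
$\ep\to0$. Computing with the normal law, we get
$$
\E\,\Xi_+=\ep^{-1}\erf\big(\ep\|f\|/\sqrt8\big)+o(1).
$$
By \eqref{close}, uniformly over events $\cE$ in the window,
$$
P_1(\cE)-P_0(\cE)=\ep\,\E(\Xi\,1_\cE)+o(\ep).
$$
Hence $\|P_1-P_0\|_W\le\ep\,\E\,\Xi_++o(\ep)$.

For the lower bound, write $\{\Xi>0\}=\{Z>z_0\}$ and take
$\cE=\{Y-\E Y>z_0\}$. By Theorem \ref{laplace}, the variance of $Z-Y$
tends to $\|f-U_a\|^2\le4\delta^2$. The two events can differ only if
$|Z-z_0|\le\sqrt\delta$ or $|Z-Y+\E Y|>\sqrt\delta$, which has
probability $O(\sqrt\delta)+o(1)$. So
$\E(\Xi1_\cE)\ge\E\,\Xi_+-O(\delta^{1/4})-o(1)$. Letting $\delta\to0$,
we conclude that
\begin{equation}\label{small}
\|P_1-P_0\|_W=\erf\big(\ep\|f_*\|/\sqrt8\big)+o(\ep).
\end{equation}

\subsection{Larger windows}

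\subsubsection{}

Now let $\ep\to\infty$. We prove that
\begin{equation}\label{large}
1-\|P_1-P_0\|_W=\min_\cE\big(P_0(\cE)+P_1(\cE^c)\big)
=\exp\big(-\tfrac18\ep^2\|f_*\|^2+o(\ep^2)\big).
\end{equation}
For the upper bound take $\cE=\{Y>\frac\ep2\langle U_a,f_*\rangle\}$. By
Theorem \ref{laplace} and the exponential Chebyshev inequality, both
$P_0(\cE)$ and $P_1(\cE^c)$ are at most
$$
\exp\Big(-\frac{\ep^2\langle U_a,f_*\rangle^2}{8\|U_a\|^2}+o(\ep^2)\Big).
$$
It remains to let $\delta\to0$.

For the lower bound we use the intermediate measure $P_{1/2}$. Any event
or its complement has $P_{1/2}$-probability at least $\frac12$. So it
suffices to show, for $\lambda\in\{0,1\}$ and events $\cE$ in the
window, that
\begin{equation}\label{goal}
P_{1/2}(\cE)\ge\tfrac12\quad\Longrightarrow\quad
P_\lambda(\cE)\ge\exp\big(-\tfrac18\ep^2\|f\|^2-o(\ep^2)\big).
\end{equation}
If $\ep\le L^{1/30}$, then \eqref{close} gives
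$R_{\lambda,1/2}(\cE)\ge\frac13$, and \eqref{goal} follows from
\eqref{cost} with $g=\pm f/2$.

\subsubsection{}

Finally, let $\ep>L^{1/30}$. Fix a small $\nu>0$ and a function
$\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$, equal to $1$ near
$\overline\cW$. Add $6\nu\ep\chi(\cdot/L)$ to the profile
\eqref{profile} with $\lambda'=\frac12$, and call the result $H$. Choose
a site $v_*\in L\cO$ outside the support of $\chi(\cdot/L)$, and
normalize $H$ and $H_{1/2}$ to vanish at $v_*$. Then
$$
H=H_{1/2}+6\nu\ep\chi(\cdot/L)\quad\text{on }L\cO .
$$

Let $h$ and $h'$ be independent height functions with laws $P_\lambda$
and $P_{1/2}$, normalized by $h(v_*)=0$ and
$h'(v_*)=n=\lfloor3\nu\ep\rfloor$. Consider the events
$$
\mathcal G=\{|h-H|\le\nu\ep\text{ on }L\cO\},\qquad
\mathcal G'=\{|h'-n-H_{1/2}|\le\nu\ep\text{ on }L\cO\}.
$$
By Lemma \ref{conc} we have $P_{1/2}(\cE\cap\mathcal G')\ge\frac13$ for
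small $r$. By the same lemma, $\mathcal G$ has probability tending to
$1$ under the perturbation of $P_\lambda$ with profile $H$. So
\eqref{cost} gives
\begin{equation}\label{G}
P_\lambda(\mathcal G)\ge
\exp\big(-\tfrac18\ep^2\|f\|^2-C\nu\ep^2-o(\ep^2)\big).
\end{equation}

On $\mathcal G\times\mathcal G'$ we have $h>h'$ where $\chi=1$, and
$h<h'$ at the sites of $L\cO$ where $\chi=0$. Let $\mathcal C$ be the
connected component of $\{v\in L\cO:h(v)>h'(v)\}$ that contains $W$ and
its neighbors. It lies in the support of $\chi(\cdot/L)$. By
\eqref{incr}, $h-h'$ changes by at most $1$ between adjacent sites. Thus
$h=h'$ at every site outside $\mathcal C$ that is adjacent to it.

Exchanging the values of $h$ and $h'$ on $\mathcal C$ therefore produces
two height functions $\tilde h,\tilde h'$. In $W$, the tiles of
$\tilde h$ are those of $h'$. The exchange is injective, because it
preserves the normalization at $v_*$ and $\mathcal C$ is recovered as
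the component of $\{\tilde h<\tilde h'\}$ containing $W$.

Regard the exchange as a map on configurations in a finite disc
containing $L\cO$. A local change from $h$ to $\tilde h$ multiplies the
$P_\lambda$-probability by $q^{\lambda\sum(\tilde h-h)}$. For $\lambda=0$
this follows by passing to the limit. Since $|\mathcal C|=O(L^2)$ and
$|h-h'|\le6\nu\ep$ on $\mathcal C$, the exchange multiplies the
probability of the pair by at least $e^{-C\nu\ep^2}$. Hence
$$
P_\lambda(\cE)\ge e^{-C\nu\ep^2}\,
P_\lambda(\mathcal G)\,P_{1/2}(\cE\cap\mathcal G').
$$
Combining this with \eqref{G} and letting $\nu\to0$ proves \eqref{goal},
and with it \eqref{large}.

\subsection{Conclusion}

As $y\to\infty$ we have $1-\erf y=e^{-(1+o(1))y^2}$. So \eqref{norm},
\eqref{small} and \eqref{large} combine into a single statement.

\begin{theorem}\label{main}
Let $q=e^{-r}\to1$, and let $rv_0$ converge to a point in the bulk of
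the limit shape. Let $P_1$ be the measure $\fM_q$ centered at $v_0$, and
let $P_0$ be the incomplete beta process with the slope of the limit
shape at $v_0$. Let $\cW$ be a bounded connected Lipschitz domain in the
coordinate \eqref{embed}. If $L\to\infty$ and $rL\to0$, then
$$
\|P_1-P_0\|_{L\cW}=
\erf\left((1+o(1))\,\frac{rL^2\,\sa(\cW)}{8\pi}\right),
$$
where $\sa(\cW)$ is defined by \eqref{defa}.
\end{theorem}

Up to a constant, the minimizer for \eqref{defa} equals $|u|^2$ on $\cW$
and is bounded and harmonic outside. For the disc with center $c$ and
radius $R$ this gives $\sa=\pi R\sqrt{R^2+4|c|^2}$. When $c=0$, the
answer depends only on the number of sites in the window, wherever the
window lies in the bulk.

\begin{corollary}
Let $W$ be a disc in the coordinate \eqref{embed}, centered at $v_0$ and
containing $n$ sites. If $n\to\infty$ and $r^2n\to0$, then
$$
\|P_1-P_0\|_W=\erf\Big((1+o(1))\,\frac{rn}{8\pi}\Big).
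$$
\end{corollary}

\end{document}
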